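# Impact-induced vibrational resonance with unbounded gain in a vibro-impact oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

This study determines the high-frequency limit of vibrational resonance in a Van der Pol–Duffing oscillator with a one-sided barrier, driven by a weak slow force and a fast force $g\cos\Omega t$. The existing theory lets the fast motion pass through each impact unchanged, and predicts a response that depends on the fast drive only through $g/\Omega^2$. Here the impacts are retained. It is proved that each impact gives the slow motion a velocity of order $\Omega^{1/2}$, with a universal distribution. At fixed $g/\Omega^2$, the response amplitude is asymptotic in probability to $\mathcal G\,\Omega^{1/6}/\log\Omega$, so the gain is unbounded. For weak signals, $\mathcal G$ is obtained by quadratures along one orbit, and in closed form for strong drive. Resonance occurs when the time between impacts matches a multiple of the signal period. For slow enough signals, the limiting response curve has infinitely many peaks in $g$.

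## 1. Introduction

A nonlinear oscillator can be made more sensitive to a weak, slow signal by adding a strong force of much higher frequency. This effect is known as vibrational resonance (VR) [1,2]. In smooth systems it is explained by the direct partition of motion [3], which can be carried to high order [4]. The fast force changes the mean stiffness, and thereby tunes the slow natural frequency to the signal. The same mechanism underlies recent work on smooth self-excited systems [5].

Less is known when the motion is limited by a rigid barrier. Burd [6] established almost periodic resonant motions of a linear impact oscillator under biharmonic forcing, but both forces there are small. The closest work is that of Roy and Gupta [7], who reported VR in a Van der Pol–Duffing oscillator with a one-sided barrier. They applied the restitution law to the slow motion alone and obtained a resonant drive amplitude that involves neither the barrier position nor the restitution coefficient. Their simulations support the peak position at two moderate frequencies, but differ from the analytical curve over much of its range. They left the treatment of high-frequency impacts open.

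The present study treats these impacts for the same model, with proofs, in the high-frequency limit on which the partition of motion rests. The barrier turns out to change the order of magnitude of the response. The restitution law of the slow motion is replaced by Eq. (15), the response amplitude by Theorem 1, and the resonance condition by Eq. (28).

Several ingredients have precedents.

- The square-root law of near-grazing impacts is the one behind Nordmark's map [8].
- Random kicks from a rapidly moving wall were derived on physical grounds by Demers and Jarzynski [9], for walls of vanishing amplitude.
- The statistical argument adapts the standard-pair and martingale method of Dolgopyat and Varadhan [10,11].
- The variable $z$ of Sec. 3.1 corresponds to the first integral known in an integrable case of the unforced oscillator [12].
- Resonance denominators built from the distribution of waiting times are familiar for noisy spiking neurons [13]. Signal amplification by externally imposed random resetting was recently studied in [14]. In the present system the equations contain no noise.

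Section 2 states the problem. Section 3 derives the impact law and the response amplitude. Section 4 establishes the resonances and compares them with [7], and Sec. 5 concludes.

## 2. Problem Statement

The oscillator of [7] is governed by
$$\ddot x+\gamma(x^2-1)\dot x-\omega_0^2x+\alpha x^3=c\cos\omega t+g\cos\Omega t,\qquad x<\Delta,\tag{1}$$
$$\dot x^+=-e_r\dot x^-,\qquad x=\Delta.\tag{2}$$
Here $\gamma,\alpha,\omega,\Delta>0$, and $0<e_r\le1$ is the coefficient of restitution. As in [7], the response amplitude over an observation time $\mathcal T$ is
$$R=\frac{2}{c\mathcal T}\left|\int_0^{\mathcal T}x(t)e^{-i\omega t}\,dt\right|.\tag{3}$$
The following parameters are used throughout:
$$a=\frac{g}{\Omega^2},\quad b=\Delta-a,\quad k=\frac{3\alpha}{\gamma},\quad \nu=\frac{\omega}{2k},\quad \varepsilon=\Omega^{-1},\quad\eta=\Omega^{-1/5}.$$
Away from the barrier, averaging over the fast period gives
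$$\ddot Y+F'(Y)\dot Y+G(Y)=c\cos\omega t,\tag{4}$$
where
$$F(Y)=\gamma\Big(\frac{Y^3}{3}-KY\Big),\quad G(Y)=\alpha Y^3+\tilde\omega^2Y,\quad K=1-\frac{a^2}{2},\quad\tilde\omega^2=\frac{3\alpha a^2}{2}-\omega_0^2 .$$
In [7], the slow velocity is multiplied by $-e_r$ at each impact, and the condition $\tilde\omega=\omega$ gives
$$g_{res}=\Omega^2\sqrt{2(\omega^2+\omega_0^2)/(3\alpha)}.\tag{5}$$

The problem is to find $R$ for the full system (1)–(2) as $\Omega\to\infty$ with $a>0$ fixed. Below, $\Omega$ is large. The constants $C$, and those implied by $O(\cdot)$, do not depend on $\Omega$ or on the index of the impact.

## 3. Analytical formulation

### 3.1. Direct partition of motion

Put $\theta=\Omega t$ and $x=X-a\cos\theta$. The constraint becomes $X\le b+a(1+\cos\theta)$, so no impact occurs while $X<b$. The right-hand side equals $b$ only at the *crest times*, at which $\cos\theta=-1$.

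Let $F_0(x)=\gamma(x^3/3-x)$, and write $F_0(X-a\cos\theta)=F(X)+f(X,\theta)$. The function $f$ is quadratic in $X$, even in $\theta$, and of zero mean in $\theta$. Define
$$z=\dot X+F_0(x)-kX,\quad H(X)=F(X)-kX,\quad \mu_1=3\alpha-\omega_0^2,\quad\mu=k^2+\mu_1.$$
The cubic terms cancel in $\dot z$, and Eq. (1) is exactly equivalent to
$$\dot X=z-H(X)-f(X,\theta),\qquad \dot z=-kz-\mu X+\mu_1a\cos\theta+c\cos\omega t.\tag{6}$$
The fast terms are removed by the change of variables
$$Y=X+\varepsilon\int_0^\theta f(X,\theta')\,d\theta',\qquad Z=z-\varepsilon\mu_1a\sin\theta .$$
Note that $Y=X$ at $t=0$ and at every crest time. The state $W=(Y,Z)$ satisfies
$$\dot Y=Z-H(Y)+\mathcal R_1,\qquad\dot Z=-kZ-\mu Y+c\cos\omega t+\mathcal R_2,\tag{7}$$
with
$$\mathcal R_1=z-Z+H(Y)-H(X)+\varepsilon\dot X\int_0^\theta f_X\,d\theta',\qquad\mathcal R_2=k(Z-z)+\mu(Y-X).$$
In the box $|Y|\le\Omega^{1/5}$, $|Z|\le\Omega^{3/5}$, the change of variables is invertible and $|X-Y|\le C\varepsilon(1+Y^2)$. Counting powers gives
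$$|\mathcal R|\le C\varepsilon(1+|Y|)(1+|Y|^3+|Z|)\le C\eta,\qquad |D_W\mathcal R|\le C\varepsilon(1+|Y|^3+|Z|)\le C\eta^2.\tag{8}$$
With $\mathcal R=0$, Eq. (7) is the averaged equation (4). An impact at speed $u=\dot x^-$ leaves $X$ and $Y$ unchanged, and lowers $z$ and $Z$ by $(1+e_r)u$.

### 3.2. The return orbit

After a strong kick, the oscillator comes back along a distinguished solution of the averaged equation. Let $\ell(r)=(3e^{-kr}/\gamma)^{1/3}$.

**Lemma 1.** *For complex $\hat c$ with $|\hat c|\le1$, the averaged system with time $r$ and forcing $\operatorname{Re}(\hat ce^{i\omega r})$ has a solution $(Y,Z)=(P,S)$, smooth in $(r,\hat c,a)$, such that as $r\to-\infty$*
$$\begin{gathered}P=-\ell\,(1+O(\ell^{-2})),\qquad S=-e^{-kr}(1+O(\ell^{-2})),\\ \dot P=O(\ell),\qquad\partial_{\hat c}P=O(\ell^{-2}),\qquad\partial_{\hat c}S=O(1).\end{gathered}\tag{9}$$

*Proof.* Put $P=-\ell(1+p)$, $S=-e^{-kr}(1+q)$ and $\kappa=\gamma K+k$. Bounded solutions of the following integral equations solve the system:
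$$p(r)=\int_{-\infty}^re^{-\gamma\int_{r'}^r\ell^2}\Big[\frac{\gamma\ell^2}{3}(q-3p^2-p^3)+\Big(\kappa+\frac k3\Big)(1+p)\Big]dr',$$
$$q(r)=-\int_{-\infty}^re^{kr'}\big[\mu\ell(1+p)+\operatorname{Re}(\hat ce^{i\omega r'})\big]dr'.$$
Consider continuous functions on $(-\infty,r_1]$ with $|p|,|q|\le1/20$. The weight $\gamma\ell^2e^{-\gamma\int\ell^2}$ has mass one. Hence, for $r_1$ sufficiently negative, the right-hand side has Lipschitz constant at most $1/2$ in the supremum norm. It maps zero to a pair of size $O(\ell(r_1)^{-2})$. It is polynomial in the unknowns and parameters, and its $\hat c$-derivative is $O(\ell(r_1)^{-3})$.

The contraction principle gives a smooth fixed point obeying these two bounds. Since $r_1$ may be decreased freely, they hold pointwise. Together with $\dot P=S-H(P)$, this gives (9). The solution continues for all $r$, because $\frac{d}{dr}(P^2+S^2)\le C(1+P^2+S^2)$. ∎

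Write $P_0$ for the solution with $\hat c=0$. Integrating Eq. (4) gives
$$\dot P_0(r)=-\int_{-\infty}^rG(P_0(r'))\,e^{-\int_{r'}^rF'(P_0)}\,dr'.\tag{10}$$
There is no boundary term, because $\dot P_0=O(\ell)$. Integration by parts shows that $\dot P_0\sim k\ell/3$ as $r\to-\infty$. The only structural assumption needed is the following.

**(H)** *The orbit $P_0$ reaches $b$ at a time $r_0$, and $\dot P_0>0$ on $(-\infty,r_0]$.*

Put $V_0=\dot P_0(r_0)$.

**Lemma 2.** *Condition (H) holds (i) if $a>\Delta$ and $\tilde\omega^2\ge0$, and (ii) for every $a\ge0$ if $\Delta\le1$ and $\omega_0^2\le\alpha/2$.*

*Proof.* Suppose that $G<0$ on $(-\infty,b']$. By Eq. (10), $\dot P_0>0$ as long as $P_0\le b'$. In this region $\dot P_0+F(P_0)$ increases at a rate bounded below, while $F$ is bounded above. Hence $P_0$ reaches $b'$. Taking $b'=b<0$ proves (i), and also (ii) for $a>1$.

For $a\le1$ in (ii), one has $K>0$ and $\alpha K/2+\tilde\omega^2\ge0$. Thus $b'=-\sqrt K$ is admissible. On $|Y|\le\sqrt K$ the damping $F'$ is nonpositive, and the potential $\alpha Y^4/4+\tilde\omega^2Y^2/2$ is largest at the endpoints. The velocity therefore stays at least as large as its value at $-\sqrt K$ until $P_0=\sqrt K$. Finally, $b\le1-a\le\sqrt K$. ∎

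Assume (H), and let $\hat c=ce^{i\varphi}$ with $c$ small. The first time $r_*(\varphi)$ at which $P=b$, and the velocity $V(\varphi)>0$ at that time, are smooth in $\hat c$. Expand them as
$$r_*=r_0+\operatorname{Re}(\hat c\tau)+O(c^2),\qquad\log V=\log V_0+\operatorname{Re}(\hat cv)+O(c^2).\tag{11}$$
The coefficients are given by the quadratures
$$v=\beta(r_0),\qquad\tau=-\int_{-\infty}^{r_0}\beta\,dr,\qquad\beta(r)=\frac1{\dot P_0(r)^2}\int_{-\infty}^r\dot P_0(r')e^{i\omega r'}e^{-\int_{r'}^rF'(P_0)}dr'.\tag{12}$$

To verify this, write $P=P_0+\operatorname{Re}(\hat c\zeta)+O(c^2)$. The function $\dot P_0$ solves the homogeneous variational equation. Hence $B=\dot P_0\dot\zeta-\ddot P_0\zeta$ satisfies $\dot B+F'(P_0)B=\dot P_0e^{i\omega r}$. By (9), $B$ grows at most like a power of $\ell$, which forces $B=\dot P_0^2\beta$. Also, $\zeta/\dot P_0$ has derivative $\beta$ and vanishes at $-\infty$. Equation (12) now follows from $\tau=-\zeta(r_0)/V_0$ and $v=(\dot\zeta+\ddot P_0\tau)(r_0)/V_0$.

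### 3.3. Impact law of the slow motion

Two kinds of one-parameter families describe the motion just before and just after an impact.

A *regular approach* is a $C^1$ family $W(t;\sigma)$ of barrier-free solutions of Eq. (7), with times $T(\sigma)$ at which $Y=b$, that has the following properties for a fixed $\delta>0$.

1. There is no contact with the barrier between the start of the motion and $T-\delta$.
2. For $|t-T|\le\delta$, both $W$ and $\partial_\sigma W$ are bounded, and $\dot Y=V+O(\eta+|t-T|)\ge V/2$.
3. The arrival time satisfies $dT/d\sigma=m+O(\eta)$.

Here $V(\sigma)$ and $m(\sigma)$ are Lipschitz functions, and $V$ and $|m|$ lie between positive constants. For a crest time $\bar t$, put
$$\xi=\Omega(\bar t-T)/2\pi.\tag{13}$$
A *cell* is a parameter interval on which $\xi$ runs through $[\eta,1-\eta]$ for some $\bar t$. Its length is of order $\varepsilon$.

A *fan* is a $C^1$ family of post-impact states $W=(Y_0,-J)$ at times $t_0$, parametrized by $J$, such that
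$$\Omega^{1/3}\le J\le\Omega^{5/9},\qquad|Y_0-b|\le1,\qquad|dt_0/dJ|+|dY_0/dJ|\le\varepsilon.\tag{14}$$
Each member must also stay off the barrier up to some time, no later than $t_0+1$, at which $X<b$. This definition contains no unspecified constants, which prevents constants from growing from one impact to the next.

**Lemma 3.** *On each cell of a regular approach, the next impact occurs at a time $t_0=T+O(\varepsilon)$. The post-impact states form a fan, with*
$$J=(1+e_r)\sqrt{4\pi a\Omega V\xi}\;(1+O(\eta)),\qquad\frac{dJ}{d\xi}=\frac J{2\xi}(1+O(\eta)).\tag{15}$$

*Proof.* Consider the fast period centered on a crest time $t'$ in the window $|t-T|\le\delta$, and put $\vartheta=\Omega(t-t')\in[-\pi,\pi]$. Since $\dot X$ is bounded,
$$x-\Delta=Y(t')-b+O(\varepsilon|\vartheta|)-a(1-\cos\vartheta)\le Y(t')-b+C\varepsilon^2.\tag{16}$$
For $t'<\bar t$ one has $Y(t')-b\le-\varepsilon\eta/C$, so these periods contain no impact.

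For $t'=\bar t$, the depth is $D=Y(\bar t)-b=2\pi\varepsilon V\xi(1+O(\eta))$. The gap $x-\Delta$ is negative at $\vartheta=-\pi$ and positive at $\vartheta=0$. By (16), every zero between them satisfies $\vartheta=-\sqrt{2D/a}\,(1+O(\eta^2))$. The speed there is
$$u=\dot X-a\Omega\sin\vartheta=\sqrt{4\pi a\Omega V\xi}\,(1+O(\eta))\ge\Omega^{2/5}/C.$$
The zero $t_0$ is therefore unique and depends smoothly on $\xi$. Since $J=(1+e_r)u+O(1)$, the first formula follows.

At fixed time, $\partial_\xi W=O(\varepsilon)$. Differentiating $Y(T)=b$ gives $\partial_\xi Y(T)=2\pi\varepsilon V(1+O(\eta))$. The same formula holds for $\partial_\xi X(t_0)$, because $t_0-T=O(\varepsilon)$. Differentiating $x(t_0)=\Delta$ then yields
$$\frac{dt_0}{d\xi}=-\frac{2\pi\varepsilon V}{u}(1+O(\eta)).$$
Just before the impact, Eq. (1) gives $\ddot x=-a\Omega^2(1+O(\varepsilon))$. Hence
$$\frac{du}{d\xi}=\ddot x\,\frac{dt_0}{d\xi}+O(\varepsilon)=\frac u{2\xi}(1+O(\eta)).$$
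The total $\xi$-derivatives of $Y(t_0)$ and $Z(t_0^-)$ are $O(\varepsilon)$. This proves the second formula and the bounds (14).

On $(t_0,\bar t\,]$, which has length $O(\Omega^{-3/2})$, Eq. (6) shows that $\dot X$ changes by $O(1)$, while $\sin\theta$ decreases. Thus $\dot x\le-e_ru+O(1)<0$ on this interval. There is no second impact in it, and $X(\bar t)<b$. ∎

The slow velocity after the impact is $\dot X^+=-J+O(1)$. It is of order $\Omega^{1/2}$, although the slow approach velocity is of order one.

### 3.4. Motion between impacts

Fix $s$, put $t_1=s+r_0+1$, and write $\ell_t=\ell(t-s)$. For $t'\le t\le t_1$, let
$$E(t,t')=\exp\Big(-\frac\gamma{10}\int_{t'}^t\ell^2\Big)=\exp\Big(-\frac{3\gamma}{20k}(\ell_{t'}^2-\ell_t^2)\Big).$$
Since $\ell_t$ is bounded below, the substitution of $\ell^2$ for time gives, for each fixed real $n$,
$$\int_{t'}^{t_1}\ell_t^nE\,dt\le C\ell_{t'}^{n-2},\qquad\int_{-\infty}^t\ell_{t'}^nE\,dt'\le C\ell_t^{n-2},\qquad\ell_{t'}E\le C\ell_t.\tag{17}$$

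**Lemma 4.** *On an interval $[t_0,t_1]$, let $p=p_1+p_2$, with $p_1\ge\gamma\ell_t^2/5-C$ and $\int|p_2|\,dt\le C$. Then $e^{-\int_{t'}^t(p-k)}\le CE(t,t')$. The propagator from $t'$ to $t$ of the linear system with matrix*
$$A_p=\begin{pmatrix}-p&1\\-\mu&-k\end{pmatrix}$$
*has norm at most $Ce^{-k(t-t')}$.*

*Proof.* The first bound holds because $\gamma\ell_t^2/10$ exceeds any given constant outside a time interval of bounded length.

Multiply a solution by $e^{k(t-t')}$. The result satisfies $\dot y_1=y_2-(p-k)y_1$ and $\dot y_2=-\mu y_1$, so
$$|y_1(t)|\le CE(t,t')|y_1(t')|+C\int_{t'}^tE(t,t'')|y_2(t'')|\,dt''.$$
Integrating in $t$ and using (17) gives
$$|y_2(t)|\le C|y(t')|+C\int_{t'}^t\ell_{t''}^{-2}|y_2(t'')|\,dt''.$$
The function $\ell^{-2}$ is integrable on $(-\infty,t_1]$. Gronwall's inequality therefore bounds $y_2$, and (17) then bounds $y_1$. ∎

**Lemma 5.** *Assume (H), and let $c$ be small. On a fan, put $s=t_0+k^{-1}\log J$. Then $ds/dJ=(1+O(\eta))/(kJ)$. The solutions issuing from the fan form a regular approach with parameter $s$, and*
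$$T=s+r_*(\omega s)+O(\eta),\qquad V=V(\omega s),\qquad m=1+\omega r_*'(\omega s).\tag{18}$$
*Moreover,*
$$\int_{t_0}^TXe^{-i\omega t}dt=-\Big(\frac{3J}\gamma\Big)^{1/3}\frac{e^{-i\omega t_0}}{k/3+i\omega}+O(1).\tag{19}$$

*Proof.* The barrier-free solution $W$ is compared on $[t_0,t_1]$ with
$$W_s(t)=(P_s,S_s)(t)=(P,S)(t-s;\,ce^{i\omega s}).$$
This reference solves the averaged system with forcing $c\cos\omega t$. By (9), $\partial_sP_s=O(\ell_t)$ and $\partial_sW_s=O(\ell_t^3)$. Also, $e^{-k(t-t_0)}=\gamma\ell_t^3/(3J)$, and (14) gives $J^{-2/3}\log J\le C\eta$.

*Initial values.* The formula for $ds/dJ$ follows from (14). Since $|\dot W(t_0^+)|\le CJ$, the derivative along the fan at fixed time is $\partial_sW(t_0)=(0,-kJ)+O(\varepsilon J^2)$, where $\varepsilon J^2\le J^{1/3}$. Comparison with (9) shows that
$$|W-W_s|+|\partial_sW-\partial_sW_s|\le CJ^{1/3}\quad\text{at }t=t_0.$$

*Comparison of solutions.* The difference $W-W_s$ solves the linear system with matrix $A_p$ and forcing $\mathcal R$, where
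$$p=\frac\gamma3(Y^2+YP_s+P_s^2)-\kappa\ge\frac\gamma4P_s^2-\kappa\ge\frac\gamma5\ell_t^2-C.$$
As long as $W$ remains in the box, Lemma 4 and (8) give
$$|W-W_s|\le C(J^{-2/3}\ell_t^3+\eta).\tag{20}$$
The right-hand side is at most $CJ^{1/3}=o(\Omega^{1/5})$, so $W$ never leaves the box. Inserting (20) into the equation for $Y-P_s$ and using (17) gives
$$|Y-P_s|\le C\big(J^{1/3}E(t,t_0)+J^{-2/3}\ell_t+\eta\ell_t^{-2}\big).\tag{21}$$
In particular, $|Y|\le C\ell_t$. Put $d=H'(Y)-H'(P_s)$, so that $|d|\le C\ell_t|Y-P_s|$. By (17) and (21),
$$\int_{t_0}^{t_1}|d|\,dt\le C,\qquad\int_{t_0}^{t_1}\ell_t^{-2}|d|\,dt\le C(J^{-2/3}\log J+\eta)\le C\eta.$$

*Comparison of derivatives.* The difference $\partial_sW-\partial_sW_s$ solves a linear system with matrix $A_{H'(Y)}+D_W\mathcal R$ and with forcing $O(|d|\ell_t+\eta^2\ell_t^3)$. Lemma 4 applies with $p_1=H'(P_s)$ and $p_2=d$. The term $D_W\mathcal R$ changes the propagator bound only by a bounded factor, because its time integral is $O(\eta^2\log\Omega)$. Therefore
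$$|\partial_sW-\partial_sW_s|\le C\ell_t^3\Big(J^{-2/3}+\int\ell^{-2}|d|\,dt+\eta^2\log\Omega\Big)\le C\eta\ell_t^3.\tag{22}$$

*Arrival.* Near $t=s+r_*(\omega s)$, the factor $\ell_t$ is bounded. There $W$, $\dot W$ and $\partial_sW$ differ from their reference values by $O(\eta)$. The implicit function theorem gives (18) and properties 2 and 3, with $m=1+O(c)$.

For property 1, note that $z\le-J/C$ on $[t_0,t_0+1]$ by (20). Hence $\dot X<0$ whenever $X=b$ in this interval, and $X$ cannot return to $b$ once it is below $b$. For $t_0+1\le t\le T-\delta$, Eq. (21) gives $|X-P_s|\le C\eta\ell_t$, whereas $b-P_s\ge\ell_t/C$. Thus $X<b$ there as well.

*Fourier integral.* By (9) and (21),
$$X=-\ell_t+O\big(\ell_t^{-1}+J^{1/3}E(t,t_0)+\eta\ell_t\big).$$
The error has a bounded integral, since $\eta J^{1/3}\le1$. Integrating $-\ell_te^{-i\omega t}$ gives (19). ∎

### 3.5. Formulation of response amplitude

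Lemmas 3 and 5 suggest the following Markov chain for the phase of the signal:
$$\begin{gathered}\varphi_{n+1}=\Psi(\varphi_n)+\nu\log\xi_n\pmod{2\pi},\\ \Psi(\varphi)=\varphi+\omega r_*(\varphi)+\nu\log\big[4\pi(1+e_r)^2a\Omega V(\varphi)\big],\end{gathered}\tag{23}$$
with independent $\xi_n$ uniform on $(0,1)$. Let $\mathcal M$ be its transition operator.

On the circle, $\nu\log\xi$ has a density of bounded variation that is bounded below by a positive constant. By Doeblin's theorem [15, Ch. 16], the chain has a unique stationary law $\Pi$. For bounded $y$, the functions $\mathcal M^ny$ converge uniformly to $\Pi(y)$, at a geometric rate that depends only on $\nu$. Hence
$$w=\sum_{n\ge0}\big(\mathcal M^ny-\Pi(y)\big)\quad\text{solves}\quad w-\mathcal Mw=y-\Pi(y),\qquad\|w\|_\infty\le C\|y\|_\infty.\tag{24}$$
Bounded variation of the density makes $\mathcal Mw$ Lipschitz. So $w$ is Lipschitz whenever $y$ is.

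The initial state $(x(0),\dot x(0))$ determines $W(0)$ independently of $\Omega$. Let $\mathcal O$ be the open set of initial states with $x(0)<\Delta-2a$ whose averaged solution first reaches $b$ with positive velocity. It contains the states with $Y(0)$ just below $b$ and a given positive averaged velocity.

In case (i) of Lemma 2, with $c<|G(b)|$, the set $\mathcal O$ is the whole half-plane $x(0)<\Delta-2a$. Indeed, $Y$ reaches $b$ by the argument of that lemma. A first arrival with $\dot Y=0$ is impossible, since then $\ddot Y>0$.

Finally, define
$$\begin{gathered}A=\frac67\Big(\frac{3(1+e_r)}\gamma\Big)^{1/3}(4\pi a)^{1/6},\qquad h=\omega\tau+\nu v,\\ \Theta=\omega r_0+\nu\log\big[4\pi(1+e_r)^2a\Omega V_0\big],\qquad\rho=\frac{e^{-i\Theta}}{1-i\nu}.\end{gathered}$$

**Theorem 1.** *Assume (H), and let $c>0$ be sufficiently small. Let the initial state have a fixed probability density that vanishes outside $\mathcal O$. Suppose that $\mathcal T/\log\Omega\to\infty$ and $\mathcal T\le\Omega^{1/5}$. Then, in probability as $\Omega\to\infty$,*
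$$R=\frac{\Omega^{1/6}}{\log\Omega}\big(\mathcal G_c+o(1)\big),\qquad\mathcal G_c=\frac{2A}{c\,|1/6+i\nu|}\left|\int V(\varphi)^{1/6}e^{-i\varphi-i\omega r_*(\varphi)}\,\Pi(d\varphi)\right|.\tag{25}$$
*Moreover, $\mathcal G_c=\mathcal G+O(c)$ uniformly in $\Omega$, where*
$$\boxed{\;\mathcal G=AV_0^{1/6}\left|v-\frac{ih}{(1/6+i\nu)(1-\rho)}\right|\;}\tag{26}$$
*Both statements are uniform for $a$ in a compact subset of $(0,\infty)$ on which (H) holds, provided the density vanishes outside each of the corresponding sets $\mathcal O$.*

*Proof.* *Step 1: the first approach.* On $\mathcal O$, the averaged arrival time is smooth. Its gradient is nonzero, because a row of a fundamental matrix cannot vanish. Thus $\mathcal O$ is a countable union of small squares, each filled by parallel segments along which this time has nonzero derivative.

On bounded sets, $\mathcal R$ and $D_W\mathcal R$ are $O(\varepsilon)$. By Gronwall's inequality, each segment is therefore a regular approach. By Fubini's theorem and absolute continuity, it suffices to prove (25) for the uniform measure on such a segment.

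*Step 2: distribution of the kicks.* Call the cells of the segment the first generation. By Lemmas 3 and 5, each cell of generation $n$ produces a fan and then a new regular approach, whose cells form generation $n+1$. Let $t_n,J_n,\xi_n$ now denote the data of the $n$-th impact, and put $s_{n+1}=t_n+k^{-1}\log J_n$. The two lemmas give
$$\frac{ds_{n+1}}{d\xi_n}=\frac{1+O(\eta)}{2k\xi_n},\qquad\frac{d\xi_{n+1}}{d\xi_n}=-\frac{\Omega\,m(s_{n+1})}{4\pi k\,\xi_n}(1+O(\eta)).$$
On a cell of generation $n+1$, both $s_{n+1}$ and $\log\xi_n$ vary by $O(\varepsilon)$. The second derivative displayed is therefore constant on that cell up to a factor $1+O(\eta)$. By induction, the density of $\xi_n$ on each cell of generation $n$ is constant up to a factor $(1+C\eta)^n$.

Put $N=\lfloor2k\mathcal T/\log\Omega\rfloor$, so that $N\to\infty$ and $N\eta\to0$. For $n\le2N$, the conditional law of $\xi_n$ on a cell is within $O(N\eta)$ of the uniform law in total variation.

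The next generation covers all but a fraction $O(\eta)$ of each cell. Indeed, the omitted part consists of two end pieces of length $O(\varepsilon)$, and of gaps that are each $O(\eta)$ times as long as a neighboring cell. Thus, with probability $1-O(N\eta)$, the initial state belongs to a cell of every generation up to $2N$.

*Step 3: the phase average.* For $n\ge2$, let $\varphi_n$ be the value of $\omega s_n$ at the midpoint of the cell of generation $n$. By (15) and (18), the relation (23) holds for these phases with an error $O(\eta)$. Furthermore,
$$\frac67\Big(\frac{3J_n}\gamma\Big)^{1/3}e^{-i\omega t_n}=A\,\Omega^{1/6}\big[\xi_n^{1/6}y(\varphi_n)+O(\eta)\big],\qquad y=V^{1/6}e^{-i\varphi-i\omega r_*}.\tag{27}$$
Take $w$ from (24), and define
$$M_n=\big(\xi_n^{1/6}-\tfrac67\big)y(\varphi_n)+\tfrac67\big[w(\varphi_{n+1})-(\mathcal Mw)(\varphi_n)\big].$$
Here $\xi_n$ is frozen on each cell of generation $n+1$, and $M_n=0$ outside these cells.

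The variables $M_n$ are bounded. By Step 2 and $\int_0^1\xi^{1/6}d\xi=6/7$, the mean of $M_n$ on each cell of generation $n$ is $O(N\eta)$. All earlier $M_{n'}$ are constant on such a cell. Consequently,
$$\mathbb E\Big|\frac1N\sum_{n=2}^NM_n\Big|^2=O(N^{-1}+N\eta)\to0.$$
Equation (24) and telescoping now give
$$\frac1N\sum_{n=2}^N\xi_n^{1/6}y(\varphi_n)-\frac67\,\Pi(y)\to0\quad\text{in probability}.$$

*Step 4: the Fourier coefficient.* By (15) and (18),
$$t_{n+1}-t_n=\frac{\log\Omega+\log\xi_n}{2k}+O(1).$$
The variables $|\log\xi_n|$ have uniformly bounded means on the cells. Hence the number of impacts in $[0,\mathcal T]$ is $N(1+o(1))$ in probability. The terms of the average in Step 3 are bounded, so $N$ may be replaced by this number.

Now sum (19) over the flights and use (27). The fast part of $x$ contributes $O(\varepsilon)$ to the integral in (3). The initial and final pieces contribute $O(\Omega^{1/6})$, and the errors in (19) contribute $O(N)$. All are $o(N\Omega^{1/6})$. Since $|k/3+i\omega|=2k|1/6+i\nu|$, Eq. (25) follows.

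*Step 5: weak signals.* By (11),
$$\Psi(\varphi)=\varphi+\Theta+c\operatorname{Re}(he^{i\varphi})+O(c^2).$$
At $c=0$ the chain is a random rotation, and $\Pi$ is uniform. Bounded variation of the step density shows that $\mathcal M$ changes by $O(c)$ in operator norm. By (24), $\Pi$ is then within $O(c)$ of the uniform law in total variation.

Let $m_1=\int e^{-i\varphi}\,\Pi(d\varphi)$. Stationarity and $\int_0^1\xi^{-i\nu}d\xi=1/(1-i\nu)$ give
$$m_1=\rho\,(m_1-ich/2)+O(c^2).$$
Since $|\rho|=(1+\nu^2)^{-1/2}<1$, it follows that
$$\begin{aligned}V_0^{-1/6}e^{i\omega r_0}\,\Pi(y)&=m_1+\frac c2\Big(\frac v6-i\omega\tau\Big)+O(c^2)\\&=\frac c2\Big[\Big(\frac16+i\nu\Big)v-\frac{ih}{1-\rho}\Big]+O(c^2).\end{aligned}$$
This proves (26). All the constants, and the squares of Step 1, can be chosen locally uniformly in $a$. Compactness gives the last assertion. ∎

## 4. Resonance results

The resonant factor in (26) is $1/(1-\rho)$. Its modulus is largest when
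$$\boxed{\;\omega r_0+\nu\log\Big[4\pi(1+e_r)^2V_0\,\frac g\Omega\Big]=2\pi n+\arctan\nu,\qquad n\in\mathbb Z.\;}\tag{28}$$
At $c=0$, the mean time between impacts in the limiting chain is $(\Theta-\nu)/\omega$. For small $\nu$, Eq. (28) therefore says that this time is close to a whole number of signal periods. The condition contains $e_r$, and it contains $\Delta$ through $r_0$ and $V_0$.

For strong drive, the quadratures can be evaluated.

**Proposition 1.** *As $a\to\infty$, the following hold, where $\simeq$ denotes equality up to a factor $1+O(a^{-2})$:*
$$V_0\simeq\frac{|G(b)|}{F'(b)},\qquad e^{-kr_0}\simeq|F(b)|,\qquad|v|\simeq\frac1{|G(b)|},\qquad h\simeq-\nu v\,\frac{1-2i\nu}{1+2i\nu}.$$
*Consequently, uniformly in $\Omega$,*
$$\mathcal G=\frac{AV_0^{1/6}}{|G(b)|}\left(\Big|1+\frac{q_\nu}{1-\rho}\Big|+O(a^{-2})\right),\qquad q_\nu=\frac{6i\nu(1-2i\nu)}{(1+6i\nu)(1+2i\nu)},\tag{29}$$
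$$\Theta=\nu\log\frac{48\pi\alpha(1+e_r)^2\,\Omega}{5\gamma^3a^4}+O(a^{-1}).\tag{30}$$
*The prefactor in (29) is asymptotic to a positive constant times $a^{-8/3}$.*

*Proof.* Write $P=P_0$ and $\lambda=F'(P)$. For large $a$ and $r\le r_0$, one has $\lambda\ge\gamma P^2\ge\gamma a^2/4$, and the ratio $\chi=G(P)/(\lambda P)$ lies in $[k/3,3k/2]$.

The function $U=-\dot P/P$ tends to $k/3$ at $-\infty$ and satisfies $\dot U=\lambda(\chi-U)+U^2$. Its derivative is positive at $U=k/4$, and negative at $U=2k$ once $\lambda>8k$. Thus $k/4\le U\le2k$, and both $\lambda$ and $G(P)$ have bounded logarithmic derivatives.

For any function $y$ with $|\dot y|\le C|y|$, one integration by parts gives
$$\int_{-\infty}^ry(r')\,e^{-\int_{r'}^r\lambda}\,dr'\simeq\frac{y(r)}{\lambda(r)}.$$
Applied to (10) and then to (12), this yields $\dot P\simeq|G(P)|/\lambda$ and $\beta\simeq e^{i\omega r}/|G(P)|$.

Next, $G(P)-kF(P)=\mu_1P$ and $|F(P)|\ge\gamma|P|^3/3$. Hence $G(P)\simeq kF(P)$ and $S=\dot P+F(P)-kP\simeq F(P)$. Moreover,
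$$\frac d{dr}\log(|S|e^{kr})=-\frac{\mu P}S=O(P^{-2}).$$
The integral of this over $(-\infty,r]$ is $O(a^{-2})$, because $U\ge k/4$. Therefore $|F(P)|\simeq e^{-kr}$ and $\beta\simeq k^{-1}e^{(k+i\omega)r}$. It follows that $\tau\simeq-v/(k+i\omega)$, which gives the formula for $h$.

The remaining claims follow by substitution, using
$$F'(b)=\tfrac32\gamma a^2(1+O(a^{-1})),\qquad|F(b)|=\tfrac56\gamma a^3(1+O(a^{-1})).\qquad∎$$

By (30), the strong-drive solutions of (28) are, to leading order,
$$g_n=\Omega^2a_n,\qquad a_n=\Big(\frac{48\pi\alpha(1+e_r)^2\,\Omega}{5\gamma^3}\Big)^{1/4}\exp\Big(-\frac{2\pi n+\arctan\nu}{4\nu}\Big).\tag{31}$$
They form a geometric progression with ratio $\exp(3\pi\alpha/\gamma\omega)$.

**Theorem 2.** *The limiting response $\mathcal G$ has the following properties.*

*(i) If $a>\Delta$ and $\tilde\omega^2\ge0$, then $\mathcal G>0$ for all but at most one value of $\Theta$ modulo $2\pi$. Along frequencies for which $\Theta$ stays away from that value, and for small $c$, the response $R$ is of exact order $\Omega^{1/6}/\log\Omega$ in probability.*

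*(ii) If $\Delta\le1$ and $\omega_0^2\le\alpha/2$, then $\mathcal G$ is continuous in $a>0$ and tends to zero as $a\to0$ and as $a\to\infty$. It attains its maximum at a finite, nonzero $g$. This maximum is bounded below by a positive constant independent of $\Omega$.*

*(iii) If $\nu\le1/5$, then for every sufficiently large $a_n$,*
$$\mathcal G(a_n)>2.5\,\mathcal G(a_ne^{\pm1/4}).$$
*In particular, $\mathcal G$ has infinitely many local maxima as a function of $g$.*

*Proof.* (i) Put $\psi(r)=\dot P_0(r)\exp(-\int_r^{r_0}F'(P_0))$. Then $\psi(-\infty)=0$, and $\dot\psi=-G(P_0)\exp(-\int_r^{r_0}F'(P_0))>0$. By (12) and integration by parts,
$$\operatorname{Im}\big(V_0^2e^{-i\omega r_0}v\big)=-\frac1\omega\int_0^\infty\dot\psi(r_0-t)(1-\cos\omega t)\,dt<0.$$
Thus $v\ne0$. The map $\Theta\mapsto1/(1-\rho)$ is injective modulo $2\pi$, so (26) vanishes at most once. The statement about $R$ follows from Theorem 1.

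(ii) By Lemmas 1 and 2, the quantities $r_0,V_0,\tau,v$ are continuous for all $a\ge0$. Hence $\mathcal G=O(a^{1/6})$ as $a\to0$. By (29), $\mathcal G=O(a^{-8/3})$ as $a\to\infty$.

Choose a phase at which $1+q_\nu/(1-\rho)\ne0$. By (30), there is a fixed compact interval of large $a$ on which $\Theta$ takes this value modulo $2\pi$, whatever $\Omega$ is. At such a point, (29) gives the lower bound.

(iii) For $\nu\le1/5$ one has $3.8\nu\le|q_\nu|\le6\nu$ and $1-|\rho|\le\nu^2/2$. At $a_n$, the argument of $\rho$ is $o(1)$, so the modulus in (29) is at least $7.6/\nu-1-o(1)\ge37-o(1)$.

At $a_ne^{\pm1/4}$, the argument of $\rho$ is $\pm\nu+o(1)$. Since $|\rho|\sin\nu\ge0.97\nu$, the modulus there is at most $7.2+o(1)$. The prefactor changes by a factor of at most $e^{2/3}+o(1)<2$. Finally, $37/14.4>2.5$. ∎

Theorem 1 is uniform on compact ranges of $a$, so the peaks carry over to the oscillator. Take any prescribed number of them, initial states in the corresponding half-plane, and $c$ small. With probability tending to one, $R$ at each of these $a_n$ is more than twice its value at $a_ne^{\pm1/4}$.

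The parameters of [7] are $\gamma=0.22$, $\alpha=0.1$, $\omega_0=0.1$, $\omega=0.5$ and $\Delta=1$. They satisfy Lemma 2(ii), so (H) holds for every drive amplitude. They also give $\nu=11/60$, so parts (ii) and (iii) of Theorem 2 apply. The factor $1/|1-\rho|$ then varies between $61/121$ and $61$.

For these parameters, Eq. (5) corresponds to $a=\sqrt{26/15}>\Delta$. Hence $b<0$, and the equilibrium $Y=0$, whose frequency is tuned in (5), lies on the inaccessible side of the effective barrier. Theorem 2(i) applies at this value of $a$. The effective model of [7] gives a response independent of $\Omega$ at fixed $a$, so it is not the high-frequency limit of Eqs. (1)–(2).

## 5. Conclusion

The response of a vibro-impact Van der Pol–Duffing oscillator to a weak signal has been derived in the high-frequency limit, with the impacts included. The barrier passes a velocity of order $\Omega^{1/2}$ to the slow motion. The resulting excursions have amplitude of order $\Omega^{1/6}$ and duration of order $\log\Omega$. The signal modulates their timing and strength, which produces the unbounded gain (25) and the resonances (28). Unlike Eq. (5), these resonances depend on the barrier position and on the restitution coefficient.

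The results have three limitations.

1. They are asymptotic, and $\Omega^{1/6}/\log\Omega$ grows slowly. No accuracy is claimed at the frequencies $\Omega=4$ and $5$ simulated in [7], and no simulations are reported here.
2. The observation window contains an unbounded number of impacts, but is at most $\Omega^{1/5}$. Infinite averaging time at fixed $\Omega$ would require control of the rare impacts that fall outside the cells.
3. Initial states with $x(0)\ge\Delta-2a$, including the one used in [7], may chatter during the first fast period and are not covered.
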